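\documentclass[a4paper,UKenglish]{lipics-v2021}

\usepackage{mathtools}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rel}{\mathbb{R}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\ZQ}{\mathcal{Z}_{\mathbb{Q}}}
\newcommand{\PA}{\mathsf{PA}}
\DeclareMathOperator{\len}{len}

\title{A short proof that existential B\"uchi arithmetic in two coprime bases is decidable}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof for existential B\"uchi arithmetic in two coprime bases}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Logic}
\keywords{B\"uchi arithmetic, decidability, nonstandard models, Baker's theorem}
\hideLIPIcs
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
Presburger arithmetic becomes undecidable when the B\"uchi predicates $V_\alpha$ and $V_\beta$ of two multiplicatively independent bases are added to it. Nieuwveld recently proved that the existential fragment remains decidable when $\alpha$ and $\beta$ are coprime. We give a much shorter proof of this theorem. We show that an existential sentence is true in the integers as soon as it is true in some model of Peano arithmetic extended by one instance of Baker's theorem. Every false existential sentence therefore has a refutation that can be found by search. The transfer to the integers is a single induction, in which Baker's theorem provides a direct sum and Kronecker's theorem is used to rescale its summands.
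\end{abstract}

\section{Introduction}

Presburger~\cite{presburger} proved in 1929 that $\mathsf{FO}(\intg;<,+)$, the first-order theory of the ordered group of integers, is decidable. Much work has since gone into finding out what can be added to this structure without losing decidability. One of the most useful additions is the \emph{B\"uchi predicate} $V_z(x,y)$ of a base $z\ge2$, which says that $x\ne0$ and that $y$ is the largest power of $z$ dividing $x$. A finite automaton reading base-$z$ expansions can check this predicate as well as addition and order, so $\mathsf{FO}(\intg;<,+,V_z)$ is decidable~\cite{buchi,bhmv}.

With two multiplicatively independent bases $\alpha$ and $\beta$, decidability is lost. Villemaire~\cite{villemaire} defined multiplication from $<$, $+$, $V_\alpha$ and $V_\beta$, and B\`es~\cite{bes} did so with $V_\beta$ weakened to the set of powers $\beta^\nat$. By Hieronymi and Schulz~\cite{hs}, even $\mathsf{FO}(\intg;<,+,\alpha^\nat,\beta^\nat)$ is undecidable. Existential fragments behave better. Karimov, Luca, Nieuwveld, Ouaknine and Worrell~\cite{karimov} gave a decision procedure for the existential fragment of the last theory, and Nieuwveld~\cite{nieuwveld} then obtained the following result for B\"uchi predicates.

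\begin{theorem}[Nieuwveld]\label{thm:main}
For coprime integers $\alpha,\beta\ge2$, there is an algorithm that decides whether a given existential sentence is true in $(\intg;<,+,V_\alpha,V_\beta)$.
\end{theorem}

The proof in~\cite{nieuwveld}, the only one we know of, is an elimination procedure. It analyses the recession cones of a polyhedron and rewrites a system until nine normal-form properties hold at once. It also applies Baker's theorem iteratively, calls the algorithm of~\cite{karimov} for exponential equations, and needs approximation lemmas for nonlinear sequences.

The proof given here needs none of these steps. True existential sentences can be recognised by searching for a witness. We recognise the false ones by searching for a refutation in a fixed sound theory. By the completeness theorem, it is enough to turn a witness in an arbitrary model of that theory into a witness in $\intg$. This step need not be effective. Moreover, it starts from a given witness, whose orders of magnitude replace the case distinctions of an elimination procedure. We discard the constraints of the largest order of magnitude, solve the others by induction, and restore the discarded ones by one explicit formula,~\eqref{eq:F} below.

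Several ideas come from earlier work. The number-theoretic tools are those of~\cite{nieuwveld}, namely Baker's theorem, Kronecker's theorem and a lifting lemma; the first two were already used in~\cite{karimov}. Multiplying the $\alpha$-part and the $\beta$-part of a solution by powers with a prescribed ratio is also a device of these papers, and our direct sum is the counterpart of the ``bottom family'' of~\cite{nieuwveld}. For power predicates, Hieronymi, Reitmeir and Wang~\cite{hrw} axiomatised the universal theory, relying on the algorithms of~\cite{karimov} to make their axioms computable. We use no result of these three papers.

Section~\ref{sec:prelims} collects standard facts, with the short derivations placed in Appendix~\ref{app:prelims}. Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to a statement about systems of inequalities and divisibilities. Sections~\ref{sec:crt}--\ref{sec:residues} contain four lemmas, and Section~\ref{sec:induction} carries out the induction.

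\section{Preliminaries}\label{sec:prelims}

Throughout, $\alpha,\beta\ge2$ are coprime, $z$ stands for either of them, and $\bar z$ for the other. The symbols $\nat$, $\intg$ and $\rat$ always denote the ordinary number systems, and \emph{linear} means $\rat$-linear. A linear map defined on a subspace is tacitly extended to the whole space. For rationals $a$ and $b$, we write $a\mid b$ if $b\in a\intg$. For an integer $x\ne0$, let $\len(x)$ be its number of binary digits, so that $2^{\len(x)-1}\le|x|<2^{\len(x)}$.

\subsection{Logic and nonstandard models}\label{sec:logic}

A sentence is \emph{existential} if it has the form $\exists\mathbf{x}\colon\psi(\mathbf{x})$ with $\psi$ quantifier-free; we allow the constants $0$ and $1$. Integers can be coded as differences of natural numbers, and exponentiation is definable in Peano arithmetic $\PA$ (see~\cite{kaye} for background). Statements involving $V_z$, powers and $\len$ can thus be read as statements of arithmetic.

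The integers of a model of $\PA$ form a discretely ordered ring $\Zs$ that contains $\intg$ as a convex subring. We work in the ordered $\rat$-vector space
\[
\ZQ=\{x/c : x\in\Zs,\ c\in\intg_{>0}\}.
\]
An element $x$ is \emph{finite} if $|x|\le c$ for some $c\in\nat$, and \emph{infinite} otherwise. The finite elements of $\ZQ$ are exactly the rationals. A \emph{power of $z$} in $\Zs$ is an element $z^n$ with $n\in\Zs_{\ge0}$. For a power $p$ and $x\in\ZQ$, we write $p\mid x$ if $x\in p\Zs$. On finite elements, both notions have their usual meaning.

Besides division with remainder and the laws of exponents, we use the following elementary consequences of $\PA$.
\begin{description}
\item[(F1)] Every non-zero $x\in\Zs$ has a largest power of $z$ dividing it. Every $x\ge1$ has a power of $z$ in the interval $(x/z,x]$.
\item[(F2)] If $p\le p'$ are powers of $z$, then $p'/p$ is a power of $z$.
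\item[(F3)] If $p$ is a power of $\alpha$, $q$ is a power of $\beta$, $u\in\Zs$ and $q\mid up$, then $q\mid u$.
\item[(F4)] If $D\in\nat$ is coprime to $z$, then every power of $z$ is congruent modulo $D$ to a finite one.
\item[(F5)] If $K\in\Zs$ is positive and infinite, then $\len(K)^k<K$ for all $k\in\nat$.
\end{description}
For (F4), reduce the exponent modulo the order of $z$ modulo $D$. For (F5), note that for each $k\in\nat$, $\PA$ proves $L^k<2^{L-1}$ for all $L$ above some numeral.

\subsection{Kronecker's theorem, Baker's theorem and a lifting lemma}

The three results below concern ordinary integers. The first is a form of Kronecker's theorem.

\begin{lemma}\label{lem:kronecker}
Let $A,B\subseteq\nat$ be infinite arithmetic progressions and $\gamma\in\rel_{>0}$. There are arbitrarily large $n\in A$ and $m\in B$ for which $\alpha^n/\beta^m$ is arbitrarily close to $\gamma$.
\end{lemma}

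The second restates a case of Baker's theorem, in the version of Matveev~\cite{matveev}, as a sentence of arithmetic.

\begin{lemma}\label{lem:baker}
One can compute $C\in\nat$ such that the following holds. For all non-zero integers $u,v$ and all $p\in\alpha^\nat$ and $q\in\beta^\nat$ with $up\ne vq$,
\begin{equation}\label{eq:baker}
\len(up-vq)\;\ge\;\len(up)-C\cdot\len(uv)\cdot\len(\len(pq)).
\end{equation}
\end{lemma}

The third is classical, and a version of it is used in~\cite{nieuwveld}.

\begin{lemma}\label{lem:lifting}
Let $b\ge2$ be coprime to $z$. There is $D\in\nat$, coprime to $z$, such that every integer congruent to a power of $z$ modulo $D$ is congruent to a power of $z$ modulo $b^j$, for each $j\in\nat$.
\end{lemma}

\section{Proof of the main theorem}

Fix $C$ as in Lemma~\ref{lem:baker}. Let $T$ consist of $\PA$ and the single sentence asserting~\eqref{eq:baker} for all $u,v,p,q$ as in that lemma. The axioms of $T$ are true and form a computable set. From now on, $\Zs$ is the ring of integers of an arbitrary model of $T$.

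\subsection{Reduction to systems of inequalities and divisibilities}\label{sec:reduction}

\begin{definition}
A \emph{constraint} is a \textbf{true} statement about elements of $\ZQ$ of one of two kinds:
\begin{itemize}
\item an \emph{inequality} $x>0$;
\item a \emph{divisibility} $p\mid_z x$, which says that $p$ is a power of $z$ and $p\mid x$.
\end{itemize}
We call $x$ the \emph{term} of the constraint, and $p$ a \emph{modulus} of base $z$. A \emph{system} is a finite set of constraints. A \emph{solution} of a system is a linear map $f\colon\ZQ\to\rat$ with $f(1)=1$ such that $f(x)>0$ for each inequality $x>0$, and $f(p)\in z^\nat$ and $f(p)\mid f(x)$ for each divisibility $p\mid_z x$.
\end{definition}

We count $1$ as a modulus of both bases in every system. The constraint $1\mid x$, whose base is irrelevant, requires $f(x)$ to be an integer. The \emph{size} of a system is the number of its inequalities plus the number of its distinct moduli. Its \emph{scale} is the largest element among its moduli and the terms of its inequalities.

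\begin{theorem}\label{thm:transfer}
Every system has a solution.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:transfer}]
Suppose that an existential sentence $\varphi=\exists\mathbf{x}\colon\psi(\mathbf{x})$ holds in $\Zs$, with witness $\mathbf{a}$. We show that it holds in $\intg$. Let $E\subset\Zs$ consist of the entries of $\mathbf{a}$ and the values at $\mathbf{a}$ of the terms occurring in $\psi$. Form a system from the following constraints.
\begin{itemize}
\item For each $x\in E$, take $1\mid x$.
\item For each non-zero $x\in E$ and each base $z$, let $p$ be the largest power of $z$ dividing $x$, and let $r\in\{1,\dots,z-1\}$ be the residue of $x/p$ modulo $z$. Take $p\mid_z(x-rp)/z$.
\item Let $E'$ consist of $E$, $0$ and all these powers $p$. Take $x-y>0$ for all $x>y$ in $E'$.
\end{itemize}
A solution $f$ maps $E$ into $\intg$, is additive, and is strictly increasing on $E'$. It therefore preserves the truth values of the equations and inequalities in $\psi$. For $x$, $p$ and $r$ as in the second item, $f(x)\equiv rf(p)\pmod{zf(p)}$, so $f(p)$ is the largest power of $z$ dividing $f(x)$. Hence, for $y\in E$,
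\[
V_z(f(x),f(y))\iff f(y)=f(p)\iff y=p\iff V_z(x,y).
\]
For $x=0$, both ends of this chain are false. Thus $\psi(f(\mathbf{a}))$ holds in $\intg$.

Consequently, if $\varphi$ is false in $\intg$, then it is false in every model of $T$, and $T$ proves $\lnot\varphi$ by G\"odel's completeness theorem. If $\varphi$ is true, then $T$ does not prove $\lnot\varphi$, as its axioms are true. To decide $\varphi$, search in parallel for a witness in $\intg$ and for a proof of $\lnot\varphi$ in $T$. Exactly one of the two searches succeeds.
\end{proof}

It remains to prove Theorem~\ref{thm:transfer}. Nothing in that proof has to be computable.

\subsection{Bounding the terms}\label{sec:crt}

Given $N\ge1$ in $\ZQ$, consider the subspace
\[
X=\{x\in\ZQ : |x|\le cN\text{ for some }c\in\nat\}.
\]
If $N$ is the scale of a system, then only the terms of divisibilities can lie outside $X$. The Chinese remainder theorem removes such terms.

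\begin{lemma}\label{lem:crt}
Let $\Sigma$ be a system of scale $N$. There is a system $\Sigma^*$ with the same inequalities and moduli, and with all terms in $X$, such that $\Sigma$ has a solution if $\Sigma^*$ has one.
\end{lemma}
\begin{proof}
Choose $y_1,\dots,y_d\in\ZQ$, linearly independent modulo $X$, such that each term of $\Sigma$ has the form $x'+\sum_ic_iy_i$ with $x'\in X$ and $c_i\in\intg$. To find them, take a basis of the span of the terms modulo $X$ and divide it by a common denominator. Let $p_z$ be the largest modulus of base $z$. By division with remainder, there is $r_{i,z}\in\ZQ$ with $0\le r_{i,z}<p_z$ and $p_z\mid y_i-r_{i,z}$. In particular, $r_{i,z}\in X$.

To obtain $\Sigma^*$, replace each $y_i$ by $r_{i,z}$ in every divisibility of base $z$. Then add $p\mid_z p_z$ for every modulus $p$ of base $z$, and $1\mid r_{i,\alpha}-r_{i,\beta}$ for every $i$. All these statements are true, by (F2).

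Let $f$ be a solution of $\Sigma^*$. The integers $f(p_\alpha)$ and $f(p_\beta)$ are coprime, so
\[
f(r_{i,\alpha})-f(r_{i,\beta})\in\intg=f(p_\alpha)\intg+f(p_\beta)\intg.
\]
Hence there is $\eta_i\in\rat$ with $f(p_z)\mid\eta_i-f(r_{i,z})$ for both bases $z$. The linear map that agrees with $f$ on $X$ and sends each $y_i$ to $\eta_i$ is a solution of $\Sigma$, because $f(p)\mid f(p_z)$ for every modulus $p$ of base $z$.
\end{proof}

\subsection{A direct sum}\label{sec:sum}

In this section and the next, $N$ is a fixed positive infinite element. Let $K\in\Zs$ satisfy $2^{K-1}\le N<2^K$, and put $L=\len(K)$. Both $K$ and $L$ are infinite, and $L^k<K$ for all $k\in\nat$ by (F5). Define
\[
X_0=\{x\in\ZQ : |x|\le2^{K-L^k}\text{ for all }k\in\nat\}.
\]
As $L^{k+1}-L^k$ is infinite for each $k$, this is a convex subspace of $X$. It contains $1$.

\begin{definition}
An element $x\in X$ is \emph{low} if $x\in X_0$, \emph{dominant} if $c|x|\ge N$ for some $c\in\nat$, and \emph{intermediate} if it is neither. For each base $z$, let $X_z$ be the set of all $x\in X$ such that $p\mid cx$ for some $c\in\intg_{>0}$ and some power $p\notin X_0$ of $z$.
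\end{definition}

No element is both low and dominant, since $2^L$ is infinite. By (F2), $X_z$ is a subspace. The next lemma is our only use of Baker's theorem.

\begin{lemma}\label{lem:sum}
The sum $X_0+X_\alpha+X_\beta$ is direct.
\end{lemma}
\begin{proof}
Let $x\in X_\alpha$ and $y\in X_\beta$ be such that $x-y\in X_0$. We must show that $x=y=0$. After multiplying both by a positive integer, we have $x=up$ and $y=vq$, where $u,v\in\Zs$ and $p,q\notin X_0$ are powers of $\alpha$ and $\beta$. No non-zero multiple of $p$ or $q$ is low. So if one of $u,v$ is zero, then both are.

Suppose that neither is zero. Choose $k\in\intg_{>0}$ with $p,q>2^{K-L^k}$. Since $up,vq\in X$, we have $|u|,|v|<2^{2L^k}$. As $3L^k<K$, it follows that $|u|<q$, and so $up\ne vq$ by (F3). Moreover, $\len(uv)\le4L^k$, and $\len(pq)\le3K$ gives $\len(\len(pq))\le2L$. Now~\eqref{eq:baker} yields
\[
\len(x-y)\;\ge\;K-L^k-8CL^{k+1}\;>\;K-L^{k+2}+1.
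\]
Thus $|x-y|>2^{K-L^{k+2}}$, which contradicts $x-y\in X_0$.
\end{proof}

Choose any complement $X_*$ of this sum in $X$, and write the components of $x\in X$ as
\[
x=x_0+x_\alpha+x_\beta+x_*\;\in\;X_0\oplus X_\alpha\oplus X_\beta\oplus X_*.
\]

\subsection{Controlling residues}\label{sec:residues}

We will modify a solution in two ways: by moving the image of a large power to an actual power, and by multiplying the values on $X_z$ by a power of $z$. The two lemmas below ensure that these changes can be made without disturbing divisibilities. Neither lemma increases the size of a system.

\begin{lemma}\label{lem:power}
Let $\Sigma$ be a system, let $c\in\intg_{>0}$, and let $P$ be a power of $z$ such that $P/p$ is infinite for every modulus $p$ of $\Sigma$. One can add divisibilities to $\Sigma$, without new moduli, so that for every solution $f$ there is an infinite arithmetic progression of $n\in\nat$ satisfying
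\[
cf(p)\mid z^n-f(P)\quad\text{for every modulus }p.
\]
\end{lemma}
\begin{proof}
Choose $i,b\in\nat$ such that $c\mid z^ib$ and $b$ is a multiple of $\bar z$ coprime to $z$. Take $D$ from Lemma~\ref{lem:lifting}. By (F4), $P\equiv z^e\pmod D$ for some $e\in\nat$. Add the constraint $1\mid(P-z^e)/D$ and, for every modulus $p$ of base $z$, the constraint $p\mid_z P/z^i$, which is true by (F2).

Let $f$ be a solution, and let $z^h$ be the largest value of $f$ on a modulus of base $z$. Then $f(P)$ is an integer multiple of $z^{i+h}$, and $f(P)\equiv z^e\pmod D$. Choose $j\in\nat$ so large that $cf(p)\mid z^{i+h}b^j$ for every modulus $p$ of either base. By Lemma~\ref{lem:lifting}, $z^n\equiv f(P)\pmod{b^j}$ for some $n$, and hence for all $n$ in an infinite arithmetic progression. Once $n\ge i+h$, this congruence also holds modulo $z^{i+h}$, and hence modulo $z^{i+h}b^j$.
\end{proof}

\begin{lemma}\label{lem:denominator}
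Let $p$ be a low modulus, of either base, of a system $\Sigma$, and let $x\in X_z$. One can add a divisibility to $\Sigma$, without a new modulus, so that for every solution $f$ the denominator of $f(x)/f(p)$ is coprime to $z$.
\end{lemma}
\begin{proof}
Let $p'\mid cx$, where $c\in\intg_{>0}$ and $p'\notin X_0$ is a power of $z$. Choose $i,b\in\nat$ with $c\mid z^ib$ and $b$ coprime to $z$. Then $p'/z^i$ is a power of $z$ that divides $bx$. It is not low, so it exceeds $p$. If $p$ has base $z$, add $p\mid_z bx$; the denominator then divides $b$. Otherwise, add $1\mid bx$; the denominator then divides $bf(p)$, where $f(p)$ is a power of $\bar z$.
\end{proof}

\subsection{The induction}\label{sec:induction}

The following example shows the construction in a simple case.

\begin{example}
Suppose that $p<P-Q<2p$ in $\Zs$, where $p$ and $P$ are powers of $2$, $Q$ is a power of $3$, and $P/p$ is infinite. Take $N=P$. By Lemma~\ref{lem:sum}, $P-Q$ is not low, so $p$ is intermediate and lies in the same summand as $P$.

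If we forget that $P$ and $Q$ are powers, induction gives a map $f$ with $f(p)\in2^\nat$ and $f(p)<f(P)-f(Q)<2f(p)$. Move $f(P)$ and $f(Q)$ to large powers $2^n=f(P)+s$ and $3^m=f(Q)+t$, chosen so that $\gamma=s/t$ is close to $1$. Although $2^n-3^m$ may be huge, the number $2^n-\gamma3^m=f(P)-\gamma f(Q)$ still lies between $f(p)$ and $2f(p)$. Now choose $3^l/2^k$ very close to $\gamma$. Then $2^kf(p)$, $2^{k+n}$ and $3^{l+m}$ are ordinary powers that satisfy the inequalities in place of $p$, $P$ and $Q$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $\Sigma$ be a system of scale $N$, and assume that every system of smaller size has a solution. By Lemma~\ref{lem:crt}, we may assume that all terms of $\Sigma$ lie in $X$. If $N$ is finite, then all terms and moduli are rational, and any linear map fixing $1$ is a solution. So let $N$ be infinite, and adopt the notation of Section~\ref{sec:sum}. We call an inequality low, intermediate or dominant according to its term, and a divisibility according to its \emph{modulus}.

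\medskip\noindent\textbf{Step 1: a direction of growth.}
For each base $z$, let $P_z$ be the least dominant modulus of base $z$. If there is none, let $P_z$ be any dominant power of $z$, which exists by (F1). In both cases $P_z\in X_z$. We claim that there is a linear map $g\colon X\to\rat$ that
\begin{itemize}
\item vanishes on all non-dominant elements;
\item is positive on $P_\alpha$, $P_\beta$ and the terms of the dominant inequalities; and
\item takes integer values on $P_\alpha$, $P_\beta$ and all components of all terms of $\Sigma$.
\end{itemize}
The standard part of $x/N$, that is, $\sup\{r\in\rat:rN\le x\}$, defines a linear map $X\to\rel$ with the first two properties. The second property concerns finitely many positive reals. Choose a basis of their $\rat$-span and send each basis element to a nearby rational. This gives a linear map $\rel\to\rat$ that is positive on these reals. Compose the two maps and multiply by a common denominator to obtain $g$.

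\medskip\noindent\textbf{Step 2: a smaller system.}
Delete all dominant constraints from $\Sigma$. Replace each intermediate inequality $x>0$ by $x-x_0>0$, which is true because $X_0$ is convex. The size has dropped, since $N$ is a dominant modulus or the term of a dominant inequality. Now enlarge the system, without changing its size,
\begin{itemize}
\item by Lemma~\ref{lem:power}, for $P=P_z$ and $c=g(P_z)$, for both bases $z$; and
\item by Lemma~\ref{lem:denominator}, for each low modulus and the components $x_\alpha,x_\beta$ of each term $x$ of $\Sigma$.
\end{itemize}
By the induction hypothesis, the resulting system has a solution $f$. Our solution of $\Sigma$ will be
\begin{equation}\label{eq:F}
F(x)=f(x_0)+\sum_{j\in\{\alpha,\beta,*\}}\lambda_j\bigl(f(x_j)+t_j\,g(x_j)\bigr)\qquad(x\in X)
\end{equation}
for suitable integers $t_j$ and $\lambda_j$. This map is linear, and it agrees with $f$ on $X_0$, so $F(1)=1$.

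\medskip\noindent\textbf{Step 3: choosing the $t_j$.}
Put
\[
t_z=\frac{z^{n_z}-f(P_z)}{g(P_z)}\quad(z\in\{\alpha,\beta\}),\qquad t_*=t_\alpha,
\]
where $n_z$ lies in the progression given by Lemma~\ref{lem:power}. Then each $t_j$ is an integer, and
\begin{equation}\label{eq:t}
f(p)\mid t_j\quad\text{for every non-dominant modulus }p.
\end{equation}
By Lemma~\ref{lem:kronecker}, we can let $n_\alpha,n_\beta\to\infty$ with $\alpha^{n_\alpha}/\beta^{n_\beta}\to g(P_\alpha)/g(P_\beta)$. Then $t_\alpha\to\infty$ and $\gamma\coloneqq t_\alpha/t_\beta\to1$. We can therefore fix $n_\alpha$ and $n_\beta$ so that $\gamma>0$ and
\begin{equation}\label{eq:positive}
f(x-x_0)+(\gamma-1)f(x_\beta)+t_\alpha\,g(x)>0
\end{equation}
for every inequality $x>0$ of $\Sigma$ that is not low. Indeed, $g(x)>0$ in the dominant case, while $g(x)=0$ and $f(x-x_0)>0$ in the intermediate case.

\medskip\noindent\textbf{Step 4: choosing the $\lambda_j$.}
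We take $\lambda_\alpha\in\alpha^\nat$, $\lambda_\beta\in\beta^\nat$ and $\lambda_*\in\nat$ such that
\begin{equation}\label{eq:lambda}
f(p)\mid(\lambda_j-1)f(x_j)\quad\text{for every low modulus $p$ and every term $x$ of $\Sigma$.}
\end{equation}
This asks that $\lambda_j\equiv1$ modulo the denominators of the finitely many rationals $f(x_j)/f(p)$. For $j=z$, these denominators are coprime to $z$ by Lemma~\ref{lem:denominator}. So the exponent of $\lambda_z$ may range over an infinite arithmetic progression, and so may $\lambda_*$ itself. By Lemma~\ref{lem:kronecker}, we can let
\[
\lambda_\alpha\to\infty,\qquad\lambda_\beta/\lambda_\alpha\to\gamma,\qquad\lambda_*/\lambda_\alpha\to1
\]
while keeping~\eqref{eq:lambda}. Since $\gamma t_\beta=t_\alpha=t_*$ and $g(x_0)=0$, the quotient $F(x)/\lambda_\alpha$ then tends to the left-hand side of~\eqref{eq:positive}. Fix the $\lambda_j$ so that $F(x)>0$ for all inequalities $x>0$ of $\Sigma$ that are not low. For a low inequality, $F(x)=f(x)>0$. Thus $F$ satisfies all inequalities.

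\medskip\noindent\textbf{Step 5: checking the divisibilities.}
Let $p\mid_z x$ belong to $\Sigma$.

If $p$ is low, then $F(p)=f(p)\in z^\nat$ and $f(p)\mid f(x)$. Moreover,
\[
F(x)-f(x)=\sum_{j\in\{\alpha,\beta,*\}}\bigl((\lambda_j-1)f(x_j)+\lambda_jt_j\,g(x_j)\bigr)
\]
is a multiple of $f(p)$ by~\eqref{eq:t} and~\eqref{eq:lambda}. Hence $F(p)\mid F(x)$.

If $p$ is intermediate, then $p,x\in X_z$ and $g(p)=0$. So $F(p)=\lambda_zf(p)\in z^\nat$ and $F(x)=\lambda_z(f(x)+t_z\,g(x))$. The latter is a multiple of the former, by $f(p)\mid f(x)$ and~\eqref{eq:t}.

If $p$ is dominant, then $p/P_z$ and $x/p$ are finite elements of $\Zs$. So $p=z^iP_z$ and $x=ap$ with $i\in\nat$ and $a\in\intg$. By the choice of $t_z$, we have $F(P_z)=\lambda_zz^{n_z}$. Hence $F(p)\in z^\nat$ and $F(x)=aF(p)$.

Therefore $F$ is a solution of $\Sigma$.
\end{proof}

\section{Conclusion}

We have reproved Theorem~\ref{thm:main} by showing that Peano arithmetic and one instance of Baker's theorem refute every false existential sentence about $(\intg;<,+,V_\alpha,V_\beta)$. Since the constant $C$ is computable from the bases, a single algorithm works for all coprime $\alpha$ and $\beta$. This algorithm is a search, and the proof gives no bound on its running time.

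Coprimality is used in Lemma~\ref{lem:crt}, in Lemma~\ref{lem:sum} to rule out $up=vq$, and in both lemmas of Section~\ref{sec:residues}. The argument therefore does not settle the question, left open in~\cite{nieuwveld}, of multiplicatively independent bases with a common factor. Nor does it extend to three bases as it stands: the analogue of Lemma~\ref{lem:sum} would need an effective lower bound for sums of three terms, which Baker's theorem does not supply.

\appendix

\section{Proofs from Section~\ref{sec:prelims}}\label{app:prelims}

\begin{proof}[Proof of Lemma~\ref{lem:kronecker}]
Let $d$ and $e$ be the common differences of $A$ and $B$. By coprimality, $\theta=d\log\alpha/(e\log\beta)$ is irrational, so the multiples of $\theta$ are dense modulo $1$~\cite[Theorem~439]{hw}. Hence, for any $i_0$, the numbers $i\theta-j$ with integers $i,j\ge i_0$ are dense in $\rel$. Multiplying by $e\log\beta$ and exponentiating shows that the numbers $\alpha^{di}/\beta^{ej}$ are dense in $\rel_{>0}$. This remains true after multiplying them by $\alpha^{\min A}/\beta^{\min B}$.
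\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:baker}]
Matveev's bound~\cite[Corollary~2.3]{matveev} gives an explicit absolute constant $C_0$ with the following property. For $i=1,2,3$, let $r_i$ be a positive rational with numerator and denominator at most $H_i$, and let $b_i$ be an integer with $|b_i|\le B$, where $B\ge1$. If $\Lambda=r_1^{b_1}r_2^{b_2}r_3^{b_3}-1$ is non-zero, then
\[
\log|\Lambda|>-C_0(1+\log B)\prod_{i=1}^3(1+\log H_i).
\]
Let $p=\alpha^n$ and $q=\beta^m$. If $uv<0$, then $|up-vq|>|up|$ and~\eqref{eq:baker} is clear. Otherwise, apply the bound to $\Lambda=(v/u)\alpha^{-n}\beta^m-1$ with $H_1=|uv|$, $H_2=\alpha$, $H_3=\beta$ and $B=\len(pq)$. We have $1+\log H_1\le2\len(uv)$ and $1+\log B\le2\len(\len(pq))$. So
\[
\log_2|\Lambda|>-C_1\len(uv)\len(\len(pq))
\]
for an integer $C_1$ computable from $\alpha$ and $\beta$. As $|up-vq|=|up|\cdot|\Lambda|$, we can take $C=C_1+1$.
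\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lifting}]
Let $w>1$ be a power of $z$ with $w\equiv1\pmod{b^2}$, and let $D$ be the largest divisor of $w-1$ all of whose prime factors divide $b$. For a prime $\ell\mid b$, we have $\ell^2\mid w-1$. The lifting-the-exponent formula for the $\ell$-adic valuation $\nu_\ell$ therefore gives
\[
\nu_\ell(w^n-1)=\nu_\ell(w-1)+\nu_\ell(n)=\nu_\ell(Dn)\qquad(n\ge1).
\]
Hence $w$ has order exactly $b^j$ modulo $Db^j$, and its powers run through all $b^j$ classes modulo $Db^j$ that are congruent to $1$ modulo $D$. As $z$ is invertible modulo $Db^j$, for each $e\in\nat$ the numbers $z^ew^n$ run through all classes that are congruent to $z^e$ modulo $D$.
\end{proof}

\end{document}
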